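\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Induced-Minor-Free Graphs: A Short Proof of the Separator Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An induced minor of a graph is what remains after deleting some vertices and contracting some edges.
The separator theorem of Korhonen and Lokshtanov says that an $m$-edge graph with no induced minor $H$ has a balanced separator of size $\OO_H(\sqrt{m})$.
Its known proofs combine multicommodity flows, a probabilistic embedding argument, and a structure theorem for vertex-weighted metrics.
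We give an elementary and self-contained proof of about two pages that needs none of these.
It alternates between building a model of $H$ greedily and growing balls, and it doubles the radius in every round.

The proof also gives a stronger statement.
The separator has size $\OO(\sqrt{k\log k}\cdot\sqrt{m})$, where $k=|V(H)|+|E(H)|$, and this dependence on $k$ is optimal.
Either the separator or an induced minor model of $H$ is found in deterministic polynomial time.
\end{abstract}

\section{Introduction}
Many algorithms for graphs with an excluded minor rest on small balanced separators.
Lipton and Tarjan~\cite{LT79} showed that removing $\OO(\sqrt{n})$ vertices breaks an $n$-vertex planar graph into components of at most $2n/3$ vertices, and Alon, Seymour, and Thomas~\cite{AST90} extended this to every class with an excluded minor.

This paper concerns the weaker assumption that $H$ is not an \emph{induced minor} of $G$, meaning that no sequence of vertex deletions and edge contractions turns $G$ into $H$.
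This allows $G$ to be a large clique, so separators have to be measured against the number of edges.
Throughout, we write
\[
n=|V(G)|,\qquad m=|E(G)|,\qquad h=|V(H)|,\qquad k=|V(H)|+|E(H)|,
\]
and we leave out the trivial cases $m=0$ and $k\le 1$.
The separator theorem of Korhonen and Lokshtanov~\cite{KL24} states that in randomized polynomial time one can find an induced minor model of $H$ in $G$ or a balanced separator of $G$ of size
\begin{equation}\label{eq:kl}
\OO\bigl(\min(\log n,h^2)\cdot\sqrt{k}\cdot\sqrt{m}\bigr).
\end{equation}
We give a short proof of the following stronger form of it.

\begin{restatable}{theorem}{septheorem}\label{thm:main}
Given graphs $G$ and $H$, one can compute in deterministic polynomial time an induced minor model of $H$ in $G$ or a set $S$ of $\OO(\sqrt{k\log k}\cdot\sqrt{m})$ vertices such that every component of $G\setminus S$ has at most $n/2$ vertices.
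\end{restatable}

Theorem~\ref{thm:main} gives~\eqref{eq:kl} in the whole range of parameters.
If $k\le m$, then $k\le\min(n,h)^2$ and so $\log k\le 2\min(\log n,\log h)$.
If $k>m$, then both bounds are met by taking all of the at most $2m\le 2\sqrt{km}$ non-isolated vertices.
The factor $\sqrt{k\log k}$ cannot be improved (see Section~\ref{sec:conclusion}).

The study of such separators began with string graphs, which exclude the subdivided $K_5$ as an induced minor.
Fox and Pach~\cite{FP10} conjectured that they have separators of size $\OO(\sqrt m)$, Matou\v{s}ek~\cite{Mat14} obtained $\OO(\sqrt m\log m)$ using multicommodity flows, and Lee~\cite{Lee17} proposed a padded decomposition to remove the logarithm.
Korhonen and Lokshtanov~\cite{KL24} use flow--cut duality to get a separator or a flow of low congestion.
They then sample paths from the flow, use the Lov\'asz local lemma to obtain an almost-embedding of a subdivided subcubic graph, and convert it into a model of $H$.
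Their factor $\log n$ comes from~\cite{FHL08,LR99}, and their factor $h^2$ from~\cite{Lee17}.

Lee's decomposition was later found to contain an error, and the second bound was restored by Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak~\cite{DRSW26}.
They keep the flow argument of~\cite{KL24}, and add to it a structure theorem for vertex-weighted metrics and an embedding of these metrics into the line.
They also reduce the factor $h^2$ to $\log h$.
Le and Spalding-Jamieson~\cite{LS26} reach the same size $\OO(\log h\cdot\sqrt{km})$ in expected linear time for fixed $H$, by combining the sampling argument and a version of the structure theorem with online learning.
Our proof has no flows, duality, randomness, or metric embeddings.
It works with $H$ itself, without subdividing it or reducing its degrees, and it invokes no outside theorem.

Two of our three steps adapt classical ideas.
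The first maintains a partial model and discards the branch sets that have become useless, as in Andreae~\cite{And86}, Alon, Seymour, and Thomas~\cite{AST90}, and Plotkin, Rao, and Smith~\cite{PRS94}.
Le~\cite{Le26} used this scheme to beat the flow-based bounds for minors.
The second is the region growing of Leighton and Rao~\cite{LR99}, in the form due to Garg, Vazirani, and Yannakakis~\cite{GVY96}.
To our knowledge, what is new is the rule for discarding a branch set, and the doubling argument that joins the two steps without losing a factor depending on $n$.

The work closest in method is that of Filtser, Karol, Le, and Lehner~\cite{FKLL26}.
They carry the scheme of~\cite{PRS94} over to induced minors, using several types of branch sets, and obtain balanced separators made of $\OO(h\sqrt{n\log n})$ stars.
They leave open the conjecture that $\OO_H(\sqrt n)$ stars suffice~\cite[Conjecture~2]{FKLL26}.
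This follows from our proof with no further work.

\begin{corollary}\label{cor:stars}
Every $H$-induced-minor-free graph has a balanced separator that is the union of $\OO(\sqrt{k\log k}\cdot\sqrt{n})$ stars, that is, of subgraphs isomorphic to $K_{1,t}$ for some $t\ge 0$.
\end{corollary}

\paragraph{Organization.}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelims} fixes notation.
Theorem~\ref{thm:main} and Corollary~\ref{cor:stars} are proved in Section~\ref{sec:proof}.
Section~\ref{sec:conclusion} discusses tightness and an open question.

\section{Overview}\label{sec:overview}
Give each vertex a length equal to its degree.
The total length is then $2m$, and a path of length $r$ has at most $r$ neighbors.
Call a set large if it has more than $n/2$ vertices.
Instead of destroying the large component at once, we destroy the large balls of radius $r$, for larger and larger $r$.

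Any two large balls meet, so anything that touches one of them can be joined by a short path to the center of another.
This lets us build a model of $H$ greedily out of short paths.
If we get stuck, then we hold $\OO(k)$ paths of length $\OO(r)$ whose closed neighborhoods, when deleted, leave no large ball of radius $r$.

Deleting these neighborhoods costs $\OO(kr)$ vertices, and we pay this price only for the first radius $\ell$.
In each later round we already know that no ball of radius $r/2$ is large.
We can therefore cover the paths and their neighborhoods by $\OO(k)$ such balls and their boundaries, and delete only the boundaries.
This costs $\OO(m\log k/r)$ vertices, which \emph{decreases} as $r$ doubles.
The total is $\OO(k\ell+m\log k/\ell)$, and it remains to choose $\ell$.

\section{Preliminaries}\label{sec:prelims}
\subsection{Graphs}
Graphs are finite and simple, and $\log$ has base $2$.
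For a graph $F$ and $X\subseteq V(F)$, the set $N_F(X)$ consists of the vertices outside $X$ with a neighbor in $X$, and $N_F[X]=X\cup N_F(X)$.
We identify a path with its vertex set, and a single vertex counts as a path.
A set $S$ is a \emph{balanced separator} of $G$ if no component of $G\setminus S$ has more than $2n/3$ vertices.

An \emph{induced minor model} of $H$ in $F$ assigns to each $u\in V(H)$ a non-empty connected \emph{branch set} $X_u\subseteq V(F)$.
Distinct branch sets $X_u$ and $X_{u'}$ must be disjoint, and must be joined by an edge exactly when $uu'\in E(H)$.
A model in an induced subgraph of $G$ is also a model in $G$.

\subsection{Lengths and balls}
Fix $G$, $H$, and a non-negative integer \emph{length} $w(v)$ for each $v\in V(G)$.
Write $w(X)=\sum_{v\in X}w(v)$, and assume that $W=w(V(G))$ is positive.
The length of a path $P$ is $w(P)$, so both ends are counted.
For running times, lengths and radii are integers given in unary.

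For an induced subgraph $F$ of $G$ and $v\in V(F)$, the \emph{ball} $B_F(v,r)$ of \emph{radius} $r$ is the set of vertices reachable from $v$ by a path in $F$ of length at most $r$.
A set is \emph{large} if it has more than $n/2$ vertices.
Both $w$ and $n$ stay the same when we pass to induced subgraphs.
We use two facts.
\begin{enumerate}
\item[(B1)] A non-empty ball $B_F(v,r)$ is connected and contains $v$. If it lies in $V(F')$ for another induced subgraph $F'$ of $G$, then it is a subset of $B_{F'}(v,r)$. This is because every path in the definition of a ball stays inside that ball.
\item[(B2)] For fixed $v$, a vertex $u$ lies in $N_F(B_F(v,\rho))$ for at most $w(u)$ integers $\rho$. Indeed, each such $\rho$ satisfies $\rho<d\le\rho+w(u)$, where $d$ is the least length of a path from $v$ to $u$ in $F$.
\end{enumerate}

\section{Separator Theorem}\label{sec:proof}
We first find the short paths, then show how to cut them off, and finally iterate.

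\subsection{Partial models}

\begin{lemma}\label{lem:model}
Given an induced subgraph $F$ of $G$ and an integer $r\ge 1$, one can compute in polynomial time
\begin{enumerate}
\item an induced minor model of $H$ in $F$, or
\item at most $2k$ paths in $F$, each of length at most $3r$, whose union $X$ is such that $F\setminus N_F[X]$ has no large ball of radius $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Neighborhoods are taken in $F$.
Call $v$ a \emph{center} of an induced subgraph $F'$ if $B_{F'}(v,r)$ is large.
By (B1), deleting vertices never creates a center.

We maintain a set $U\subseteq V(H)$, initially empty, and an induced minor model $(X_u)_{u\in U}$ of $H[U]$ in $F$, in which each $X_u$ is a union of at most $\max(1,\deg_H(u))$ paths of length at most $3r$.
These are at most $2k$ paths in all.
For $U'\subseteq U$ let $F_{U'}=F\setminus\bigcup_{u\in U'}N[X_u]$.
If $U=V(H)$ we have the first outcome, and if $F_U$ has no center we have the second.
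Otherwise we take one of the following two steps.

\emph{Discard.}
If $F_{U-u}$ has the same centers as $F_U$ for some $u\in U$, remove $u$ from $U$.

\emph{Extend.}
If there is no such $u$, pick $x\in V(H)\setminus U$ and a center $v$ of $F_U$.
For each $u\in U$ adjacent to $x$ in $H$ we find a path $P_u$ as follows.
Some center $v'$ of $F_{U-u}$ is not a center of $F_U$.
By (B1), the ball $B_{F_{U-u}}(v',r)$ must contain a vertex $z\in N[X_u]$.
This ball also shares a vertex $y$ with $B_{F_U}(v,r)$, since both are large.
Going from $v$ to $y$ to $v'$ to $z$, we see that $F_{U-u}$ has a path of length at most $3r$ from $v$ to $z$.
Let $P_u$ be this path, stopped at its first vertex in $N[X_u]$.

As $v\notin N[X_u]$, the last vertex of $P_u$ has a predecessor outside $N[X_u]$, and so is not in $X_u$.
Thus $P_u$ is disjoint from $X_u$ and adjacent to it.
It avoids $N[X_{u'}]$ for all other $u'\in U$, because it lies in $F_{U-u}$.
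Let $X_x$ be the union of the paths $P_u$, which all start at $v$.
If there are none, let $X_x=\{v\}$, a path of length at most $r$.
Then $X_x$ extends the model to $H[U\cup\{x\}]$, and we add $x$ to $U$.

Discarding leaves the set of centers of $F_U$ unchanged, while extending removes $v$ from it and adds nothing.
So there are at most $n$ extensions, and hence at most $n$ discards.
\end{proof}

\subsection{Region growing}
The next lemma is the argument of~\cite{GVY96}, written out for vertex lengths.

\begin{lemma}\label{lem:grow}
Given an induced subgraph $F$ of $G$, vertices $v_1,\dots,v_t$ of $F$, and an integer $r\ge1$, one can compute in polynomial time a set $Z$ of at most $2W\ln(t+1)/r$ vertices such that every component of $F\setminus Z$ that meets one of the sets $N_F[B_F(v_i,r)]$ is contained in a ball of $F$ of radius $2r$.
\end{lemma}
\begin{proof}
Balls and neighborhoods are taken in $F$.
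Let $\varepsilon=\ln(t+1)/r$ and $D_0=\emptyset$.
For $i=1,\dots,t$ in turn, we choose a ball $B_i=B(v_i,\rho)$ with $r<\rho\le 2r$ and set $Z_i=N(B_i)\setminus D_{i-1}$ and $D_i=D_{i-1}\cup N[B_i]$.
We claim that $\rho$ can be chosen so that
\begin{equation}\label{eq:charge}
|Z_i|\le\varepsilon\bigl(W/t+w(D_i\setminus D_{i-1})\bigr).
\end{equation}
Let $z_\rho=|N(B(v_i,\rho))\setminus D_{i-1}|$, and define $s_r=W/t$ and $s_\rho=s_{\rho-1}+z_\rho$ for $r<\rho\le 2r$.
By (B2),
\[
s_\rho\le W/t+w\bigl(N[B(v_i,\rho)]\setminus D_{i-1}\bigr)\le(t+1)s_r.
\]
So any $\rho$ with $z_\rho\le\varepsilon s_\rho$ gives~\eqref{eq:charge}.
If there were none, then $s_{\rho-1}<(1-\varepsilon)s_\rho\le e^{-\varepsilon}s_\rho$ for all $r<\rho\le 2r$, and hence $s_r<s_{2r}/(t+1)\le s_r$, a contradiction.
We may therefore take the $\rho$ that minimizes $z_\rho/s_\rho$.

Let $Z=Z_1\cup\dots\cup Z_t$.
Summing~\eqref{eq:charge} gives $|Z|\le2\varepsilon W$.
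A component $C$ as in the statement meets $D_t$, so there is a least $i$ for which it meets $N[B_i]$.
Then $C$ avoids both $D_{i-1}$ and $Z_i$, and therefore avoids $N(B_i)$.
Being connected, $C$ lies in $B_i\subseteq B(v_i,2r)$.
\end{proof}

\subsection{Doubling the radius}

\begin{lemma}\label{lem:double}
Given an integer $\ell\ge1$, one can compute in polynomial time
\begin{enumerate}
\item an induced minor model of $H$ in $G$, or
\item a union $X$ of at most $2k$ paths, each of length at most $6\ell$, and a set $Y$ of $\OO(W\log k/\ell)$ vertices, such that $G\setminus(N_G[X]\cup Y)$ has no large component.
\end{enumerate}
\end{lemma}
\begin{proof}
We delete vertices from $G$, writing $F$ for the current graph, and we stop if Lemma~\ref{lem:model} ever returns a model.
First delete the at most $W/\ell$ vertices of length more than $\ell$.
Then apply Lemma~\ref{lem:model} with radius $2\ell$ to get $X$, and delete $N_F[X]$.
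For $r=\ell$, the following now holds:
\begin{equation}\label{eq:inv}
\text{every vertex of $F$ has length at most $r$, and $F$ has no large ball of radius $2r$.}
\end{equation}

Given~\eqref{eq:inv}, we double $r$ as follows.
Apply Lemma~\ref{lem:model} with radius $4r$ to get at most $2k$ paths of length at most $12r$, with union $X'$.
Cut each path greedily, starting from one end, into maximal subpaths of length at most $r$.
Two consecutive subpaths have total length more than $r$, so each path gives at most $24$ of them.
Each subpath lies in the ball of radius $r$ around its first vertex.
Apply Lemma~\ref{lem:grow} to these at most $48k$ first vertices to get a set $Z$ with
\[
|Z|\le 2W\ln(48k+1)/r.
\]
Every component of $F\setminus Z$ that meets $N_F[X']$ lies in a ball of $F$ of radius $2r$, so by~\eqref{eq:inv} it is not large.
Hence a large ball of radius $4r$ in $F\setminus Z$ would avoid $N_F[X']$.
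By (B1) it would lie in a large ball of radius $4r$ in $F\setminus N_F[X']$, contrary to the choice of $X'$.
So after deleting $Z$, statement~\eqref{eq:inv} holds with $2r$ in place of $r$.

We repeat this until $2r\ge W$.
Every component of $F$ is then a ball of radius $2r$, so none is large.
Let $Y$ consist of the vertices of length more than $\ell$ and of the sets $Z$ from all rounds.
Then
\[
|Y|\le\frac{W}{\ell}+\sum_{j\ge0}\frac{2W\ln(48k+1)}{2^j\ell}=\bigl(1+4\ln(48k+1)\bigr)\frac{W}{\ell}.\qedhere
\]
\end{proof}

It remains to choose the lengths.

\septheorem*
\begin{proof}
If $k>m$, return the at most $2m\le2\sqrt{km}$ non-isolated vertices.
Otherwise apply Lemma~\ref{lem:double} with $w(v)=\deg_G(v)$, so that $W=2m$, and with $\ell=\lceil\sqrt{(m/k)\log k}\,\rceil\le 2\sqrt{(m/k)\log k}$.
If it does not return a model, let $S=N_G[X]\cup Y$.
Every path $P$ satisfies $|N_G[P]|\le w(P)+1$, and so
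\[
|S|\le 2k(6\ell+1)+\OO(m\log k/\ell)=\OO(\sqrt{k\log k}\cdot\sqrt m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stars}]
If $k>n$, take each vertex as a star.
Otherwise apply Lemma~\ref{lem:double} with all lengths equal to $1$ and $\ell=\lceil\sqrt{(n/k)\log k}\,\rceil$.
The set $N_G[X]\cup Y$ is the union of at most $|X|+|Y|\le12k\ell+\OO(n\log k/\ell)=\OO(\sqrt{k\log k}\cdot\sqrt n)$ stars.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We proved the separator theorem for $H$-induced-minor-free graphs, with the bound $\OO(\sqrt{k\log k}\cdot\sqrt m)$, by an algorithm that only computes shortest paths and counts vertices.
We did not optimize its running time, and for fixed $H$ the randomized algorithm of~\cite{LS26} is faster.
The other main result of~\cite{KL24}, on the hardness of induced minor testing, is independent of their separator theorem and was not considered here.

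The factor $\sqrt{k\log k}$ is optimal, by the counting argument used for minors in~\cite{CN19}.
Let $G$ be a bounded-degree expander, so that $m=\Theta(n)$ and every balanced separator has size $\Omega(n)$.
An induced minor of $G$ is determined by the vertices that its model uses and the edges inside the branch sets, so $G$ has at most $2^{n+m}$ of them.
For large $h$, the number of non-isomorphic graphs with $h$ vertices and $2h$ edges is at least $((h-1)/4)^{2h}/h!=2^{\Omega(h\log h)}$.
Hence $G$ excludes some $H$ with $k=\Theta(n/\log n)$, and for this $H$ we have $\sqrt{k\log k}\cdot\sqrt m=\Theta(n)$.
Conversely, Theorem~\ref{thm:main} shows that $G$ contains every $H$ with $k\le cn/\log n$ as an induced minor, where $c>0$ depends on the degree and the expansion.
The corresponding bound in~\cite{KL24} is $cn/\log^2n$.

For particular graphs $H$ the logarithm may be unnecessary.
Graphs with no $K_h$ minor are now known to have balanced separators of size $\OO(h\sqrt n)$~\cite{CLS26,Lin26}.
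When the subdivided $K_h$ is excluded as an induced minor, Theorem~\ref{thm:main} gives $\OO(h\sqrt{\log h}\cdot\sqrt m)$.
Can this be reduced to $\OO(h\sqrt m)$?

\end{document}
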